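# The weights for the maximal operator and for extrapolation on Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the weights for which the Hardy–Littlewood maximal operator is of strong or weak type on the global weighted Morrey spaces of Duoandikoetxea and Rosenthal. These include the spaces of Samko and of Komori–Shirai. For $p>1$ the characterization uses explicit Carleson packing conditions on the cubes where the weight fails an $A_p$-type inequality. We also characterize the weights for which extrapolation from $A_p$ holds. Finally, we disprove the conjecture that the Muckenhoupt-type condition of the space is sufficient, and show that weak and strong type differ for every $p>1$.

## 1. Introduction

### 1.1. Setting

Cubes in $\mathbb R^n$ are half-open with sides parallel to the axes. We write $\ell(Q)$ for the side length, $rQ$ for the concentric dilate, and $\langle f\rangle_Q$ for the mean of $f$ over $Q$. The maximal operator is $Mf=\sup_Q\langle|f|\rangle_Q\chi_Q$. The family of dyadic cubes is $\mathcal D$, and $\mathcal D(R)$ consists of those contained in $R$. A weight is a locally integrable function that is positive a.e.

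Fix $1\le p<\infty$ and real numbers $a,b$ with
$$0\le b\le 1,\qquad 0<\theta:=a+b<1. \tag{1.1}$$
For a weight $w$ put
$$\varphi(Q)=|Q|^a w(Q)^b=|Q|^\theta\langle w\rangle_Q^b,\qquad 
\psi(Q)=\Big(\frac{\varphi(Q)}{w(Q)}\Big)^{1/p}=\big(|Q|^{1-\theta}\langle w\rangle_Q^{1-b}\big)^{-1/p}.$$
The Morrey space $X$ and its weak version $WX$ are defined by
$$\|f\|_X=\sup_Q\Big(\frac1{\varphi(Q)}\int_Q|f|^pw\Big)^{1/p},\qquad 
\|f\|_{WX}=\sup_{s>0}s\,\|\chi_{\{|f|>s\}}\|_X .$$
Thus $X$ is the space $\mathcal L^{p,(na,nb)}(w)$ of [DR20], defined with cubes. The case $b=0$ is due to Samko [S09] and the case $a=0$ to Komori and Shirai [KS].

When $a\ge0$ we assume nothing about $w$. When $a<0$ we assume throughout that
$$w\text{ is doubling, and }\varphi(Q)\le C\varphi(R)\text{ whenever }Q\subset R. \tag{H}$$
This covers all parameters and weights in Theorems 3.4 and 4.1 of [DR20].

For doubling weights, balls and cubes give equivalent norms. If $a\ge0$, a weak type bound for $M$ forces doubling in either version, by [DR20, Proposition 3.1] and Lemma 5 below.

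### 1.2. Previous results

Since $\langle|f|\rangle_Q\chi_Q\le Mf$, a bound $M:X\to WX$ implies the Muckenhoupt-type condition
$$\langle|f|\rangle_Q\,\|\chi_Q\|_X\le C\|f\|_X\quad\text{for all cubes $Q$ and all }f\in X. \tag{$A_X$}$$
The problem of describing the admissible weights is stated by Samko in [S13]. The best previous results known to me, for $p>1$, are the following.

* For $b=0$, Tanaka [T15] proved that $M$ is bounded under $(A_X)$ and an additional testing condition involving an auxiliary $A_1$ weight. He also settled power weights. In [T16] he characterizes two-weight Morrey inequalities by sequential testing.
* Duoandikoetxea and Rosenthal [DR20, Theorems 3.4 and 4.1] proved boundedness of $M$ and extrapolation for $w=|x|^\alpha v$ with $v\in A_p$, under restrictions on $\alpha$ and on the reverse Hölder exponent of $v$. They also found the sharp range of power weights for $M$.
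* In [DR21] they proved that $M$ is bounded under $(A_X)$ and a local $A_p$ condition away from one point. They also gave more general sufficient conditions for extrapolation.
* Condition $(A_X)$ is sufficient if the norm uses only cubes centred at the origin ([DR21], simplifying [NST]). Lerner [L] extended this to a lacunary set of centres.
* For $b=0$, Nakamura and Sawano [NS] proved that the Riesz transforms are bounded if $M$ is bounded and an integral form of condition (D) below holds. Conversely, they showed that $(A_X)$ and that integral condition are necessary.

The conjecture that $(A_X)$ characterizes boundedness of $M$ on the global space is recorded in [NS, Remark 1.3], where it is attributed to Tanaka. It is stated as open in [L]. The description of the weights is also listed as open in [DR20] and [DR21].

### 1.3. New results

**Definition.** Let $1<p<\infty$ and $0<t<2^{-n-2}$. A dyadic cube $Q$ is *$t$-bad* if it has a measurable subset $E_Q$ with
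$$|E_Q|=t|Q|,\qquad w(E_Q)\le(2^{n+2}t)^p\,w(Q).$$
Let $\mathcal B_t$ be the family of $t$-bad cubes, and let $\mathcal B_t(R)=\mathcal B_t\cap\mathcal D(R)$.

If $w\in A_p$, then $w\in A_q$ for some $q<p$, so $\mathcal B_t$ is empty for small $t$. A Morrey space allows some bad cubes, and our first theorem determines how many.

Consider the following conditions. In the last three, $R\in\mathcal D$ and $s>0$ are arbitrary and $C$ is independent of them.
$$w\in A_\infty,\quad\text{and}\quad \psi(R)\le C\psi(Q)\ \text{ for all cubes }Q\subset R; \tag{A}$$
$$\sum_{Q\in\mathcal B_t(R)}|Q|\psi(Q)\le C|R|\psi(R); \tag{P}$$
$$\sum_{Q\in\mathcal B_t(R)}\varphi(Q)\le C\varphi(R); \tag{S}$$
$$\sum_{Q\in\mathcal B_t(R),\ s<\psi(Q)\le 2s}\varphi(Q)\le C\varphi(R). \tag{W}$$
They involve no operator, dual norm or auxiliary weight.

**Theorem 1.** Let $1<p<\infty$.

1. $M$ is bounded on $X$ if and only if (A) holds and (P), (S) hold for some $t$.
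2. $M$ is bounded from $X$ to $WX$ if and only if (A) holds and (P), (W) hold for some $t$.

In each case the conditions then hold for all sufficiently small $t$.

For extrapolation we also need a decay condition: for some $\varepsilon>0$,
$$\psi(2^jQ)\le C2^{-j\varepsilon}\psi(Q)\quad\text{for all cubes $Q$ and all }j\ge0. \tag{D}$$

**Theorem 2.** Let $1<p,p_0<\infty$. The following are equivalent.

1. $w\in A_\infty$, (D) holds, and (P), (S) hold for some $t$.
2. For each nondecreasing function $N$ there is $C$ with the following property. If $f,g\ge0$ are measurable and $\|g\|_{L^{p_0}(u)}\le N([u]_{A_{p_0}})\|f\|_{L^{p_0}(u)}$ for all $u\in A_{p_0}$, then $\|g\|_X\le C\|f\|_X$.
3. All the Riesz transforms satisfy $\|R_jf\|_X\le C\|f\|_X$ for bounded, compactly supported $f\in X$.

The implication (1)⇒(2) also holds for $p_0=1$.

For $p>1$, these theorems replace the sufficient conditions of [DR20, Theorems 3.4 and 4.1] by necessary and sufficient ones. The next theorem disproves the conjecture.

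**Theorem 3.** Let $n\ge1$, $1<p<\infty$, and let $a,b$ satisfy (1.1). There are bounded weights $w_1,w_2\in A_\infty$, both satisfying (H), $(A_X)$ and (D), such that:

1. for $w_1$, the operator $M$ is not bounded from $X$ to $WX$;
2. for $w_2$, it is bounded from $X$ to $WX$ but not on $X$.

For example, if $n=1$, $p=2$ and $\theta<1/2$, one can take
$$w_1(x)=\min\{1,\operatorname{dist}(x,\{0,1,4,9,\dots\})\}.$$
By Theorem 2, these weights also show that $(A_X)$ and (D) do not suffice for the Riesz transforms.

At $p=1$ we obtain a characterization that is less explicit, since it involves the associate norm. For $\varepsilon>0$ put
$$\rho_\varepsilon(Q)=\sup_{\|f\|_X\le1}\frac1{|Q|}\int_{Q\cap\{w<\varepsilon\langle w\rangle_Q\}}|f|,\qquad H_\varepsilon=\sup_{Q\in\mathcal D}\rho_\varepsilon(Q)\chi_Q .$$

**Theorem 4.** Let $p=1$. Then $M:X\to WX$ is bounded if and only if (A) holds and $H_\varepsilon\in WX$ for some $\varepsilon>0$.

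**Example.** Let $p>1$, $a\ge0$ and $0\le d<n$. Write $x=(x',x'')\in\mathbb R^{n-d}\times\mathbb R^d$ and take $w(x)=|x'|^\beta$ with $\beta>d-n$. Put $\kappa=n(1-\theta)+\beta(1-b)$. Condition (A) says that $\kappa\ge0$.

If $\beta<(n-d)(p-1)$, then $w\in A_p$. Otherwise, for small $t$, the bad cubes are exactly the dyadic cubes touching $\{x'=0\}$, by homogeneity in $x'$. Then (S) and (P) are geometric series, which converge when $n\theta+\beta b>d$ and $n-\kappa/p>d$ respectively. So $M$ is bounded on $X$ exactly when
$$\kappa\ge0\quad\text{and}\quad\beta<(n-d)(p-1)+\max\{0,\ n\theta+\beta b-d\}.$$
For $d=0$ this is the range in [DR20, Theorem 3.5]. For $d\ge1$ and $\beta\ge(n-d)(p-1)$, the weight fails the local $A_p$ hypothesis of [DR21].

**Sources of the methods.** Detecting $A_p$ on sets of small relative measure, and the use of a logarithmic gain and submultiplicativity in Section 4, go back to Lerner–Pérez [LP] and Lerner–Ombrosi [LO]. Extracting a summable defect from a norm inequality is in the spirit of Diening [Di]. Lemma 5 extends an argument given for $b=0$ in [NS, Lemma 2.2].

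We use standard facts on Muckenhoupt weights [G, Chapter 7]. In particular, $w\in A_\infty$ if and only if $w(E)\gtrsim w(Q)$ whenever $E\subset Q$ and $|E|\ge|Q|/2$, and such weights are doubling. Implicit constants may depend on $n,p,a,b,w$, and on $t$ unless stated otherwise.

## 2. The condition $(A_X)$

In this section $1\le p<\infty$. If $w$ is doubling, the following facts hold.

* **(F1)** Each of $w,\varphi,\psi$ takes comparable values on two cubes of comparable size whose closures meet.
* **(F2)** Restricting to dyadic cubes gives equivalent norms on $X$ and $WX$. Indeed, any cube is covered by $2^n$ dyadic cubes of comparable size.
* **(F3)** If $f$ vanishes outside $Q$, restricting to cubes $R\subset Q$ gives a quantity comparable to $\|f\|_X$.

To see (F3), let $R$ meet $Q$. If $\ell(R)\le\ell(Q)$, then $R\cap Q$ lies in a translate of $R$ contained in $Q$. Otherwise $\varphi(Q)\lesssim\varphi(3R)\lesssim\varphi(R)$.

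By the weak $(1,1)$ inequality there is $C_n\ge1$ such that
$$G(Q)=\{x\in Q: M(w\chi_Q)(x)\le C_n\langle w\rangle_Q\}$$
has measure at least $\frac34|Q|$. The formula for $\psi$ gives
$$\psi(R)^{-p}\le C_n\Big(\frac{|R|}{|Q|}\Big)^{1-\theta}\psi(Q)^{-p}\qquad\text{if }R\subset Q\text{ and }R\cap G(Q)\ne\emptyset. \tag{2.1}$$

**Lemma 5.** Condition (A) implies $\|\chi_Q\|_X\approx1/\psi(Q)$. Condition $(A_X)$ holds if and only if (A) holds and
$$\langle|f|\rangle_Q\lesssim\psi(Q)\|f\|_X \tag{2.2}$$
for all dyadic $Q$. In that case (2.2) holds for all cubes.

*Proof.* We always have $\|\chi_Q\|_X\ge1/\psi(Q)$. Under (A), the reverse estimate follows from (F3), and (2.2) extends from dyadic cubes to all cubes by (F1). It remains to prove that $(A_X)$ implies (A).

We first show that $w$ is doubling. For $a<0$ this is assumed. Let $a\ge0$, so that $b<1$, and put $Z=\{x\in Q:w(x)\le\varepsilon\langle w\rangle_Q\}$. For every cube $R$,
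$$\frac{w(Z\cap R)}{\varphi(R)}\le \frac{w(Z\cap R)^{1-b}}{|R|^{a}}\le(\varepsilon\langle w\rangle_Q)^{1-b}|Z\cap R|^{1-\theta}\le\varepsilon^{1-b}\psi(Q)^{-p}. \tag{2.3}$$
Applying $(A_X)$ to $\chi_Z$ gives $|Z|\le|Q|/4$ for a fixed small $\varepsilon$. Hence every subset of $Q$ of measure at least $|Q|/2$ has $w$-measure at least $\varepsilon w(Q)/4$, and $w$ is doubling.

Now, for any $a$, let $E\subset Q$ with $|E|\ge|Q|/2$, and let $0<\eta<1$. Apply $(A_X)$ to the indicator of $E\cap G(Q)$, a set of measure at least $|Q|/4$. Estimate its norm by (F3). Use (2.1) for cubes with $|R|\le\eta|Q|$, and use $\varphi(Q)\le C_\eta\varphi(R)$ for the others. This gives
$$\psi(Q)^{-p}\le\|\chi_Q\|_X^p\le C\Big(\eta^{1-\theta}+C_\eta\frac{w(E)}{w(Q)}\Big)\psi(Q)^{-p},$$
with $C$ independent of $\eta$.

Fix $\eta$ with $C\eta^{1-\theta}\le1/2$. Then $w(E)\gtrsim w(Q)$, so $w\in A_\infty$. The same display gives $\|\chi_Q\|_X\approx1/\psi(Q)$. Since $\|\chi_Q\|_X$ increases with $Q$, (A) follows. ∎

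In particular, under (H), $A_\infty$ is necessary also when $b=1$. This case is asked about after Proposition 3.1 of [DR20].

For $R\in\mathcal D$ let $M_Rf=\sup_{Q\in\mathcal D(R)}\langle|f|\rangle_Q\chi_Q$. From now on, $Y$ denotes either $L^p(w)$ or $L^{p,\infty}(w)$.

**Lemma 6.** Assume $(A_X)$. Suppose that $\|M_Rf\|_Y^p\lesssim\varphi(R)$ whenever $R\in\mathcal D$ and $\|f\|_X\le1$. Then $M:X\to X$ is bounded if $Y=L^p(w)$, and $M:X\to WX$ is bounded if $Y=L^{p,\infty}(w)$.

*Proof.* Let $\|f\|_X\le1$ and $R\in\mathcal D$. By (F2) it suffices to prove $\|\chi_RMf\|_Y^p\lesssim\varphi(R)$.

If $Q$ meets $R$ and $\ell(Q)>\ell(R)$, then $R\subset3Q$, so $\langle|f|\rangle_Q\lesssim\psi(3Q)\lesssim\psi(R)$. These cubes contribute at most $C\psi(R)^pw(R)=C\varphi(R)$.

Let $M'$ be the maximal operator over cubes of side at most $\ell(R)$. Write $3R$ as the union of $3^n$ dyadic cubes $R_i$ of side $\ell(R)$. Suppose that $x\in R\cap Q$, $\ell(Q)\le\ell(R)$ and $\langle|f|\rangle_Q>4^ns$.

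At most $2^n$ dyadic cubes $Q'$ with $\ell(Q)\le\ell(Q')<2\ell(Q)$ meet $Q$. One of them satisfies $\langle|f|\rangle_{Q'}>s$. It lies in some $R_i$, and $x\in3Q'$.

Thus $R\cap\{M'f>4^ns\}$ is covered by the triples of the maximal cubes in the families $\mathcal D(R_i)$ on which $|f|$ has mean greater than $s$. By doubling,
$$w(R\cap\{M'f>4^ns\})\lesssim\sum_iw(\{M_{R_i}f>s\}).$$
The hypothesis and (F1) finish the proof. ∎

## 3. Sufficiency in Theorem 1

In Sections 3–6 we assume $p>1$. The next lemma holds for every weight. It shows that the averages over bad cubes are the only obstruction to the weighted maximal inequality.

**Lemma 7.** Let $R\in\mathcal D$, let $f\ge0$ be measurable and vanish outside $R$, and put
$$g=\max\Big\{f,\ \sup_{Q\in\mathcal B_t(R)}\langle f\rangle_Q\chi_Q\Big\}.$$
Then $\|M_Rf\|_Y\le t^{-1}\|g\|_Y$.

*Proof.* By monotone convergence we may assume that $f$ is bounded. Put $L=(2^{n+1}t)^{-1}$, so that $2/L=2^{n+2}t<1$. Fix $s>0$, and let $Q$ be maximal in $\mathcal D(R)$ with $\langle f\rangle_Q>s$. Set
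$$E=Q\cap\big(\{M_Rf>Ls\}\cup\{g>s/2\}\big).$$
We claim that
$$w(E)\ge(2/L)^pw(Q). \tag{3.1}$$

If $Q$ is bad or $\langle f\rangle_Q>Ls$, then $E=Q$ and the claim holds.

Otherwise, consider the maximal cubes of $\mathcal D(R)$ on which the mean of $f$ exceeds $Ls$. Those meeting $Q$ are strictly contained in $Q$, so their means are at most $2^nLs$. They are contained in $E$, and $f\le Ls$ a.e. on the rest of $Q$. Therefore $\int_Ef\le2^nLs|E|$. Since $f\le s/2$ on $Q\setminus E$,
$$s|Q|<\int_Qf\le2^nLs|E|+\tfrac s2|Q|.$$
Hence $|E|>t|Q|$. As $Q$ is not bad, (3.1) follows.

Summing (3.1) over the maximal cubes $Q$ gives
$$w(\{M_Rf>s\})\le(L/2)^p\big[w(\{M_Rf>Ls\})+w(\{g>s/2\})\big].$$
Integrate against $ps^{p-1}ds$, or multiply by $s^p$ and take the supremum. In both cases
$$\|M_Rf\|_Y^p\le2^{-p}\|M_Rf\|_Y^p+L^p\|g\|_Y^p.$$
The left side is finite, so $\|M_Rf\|_Y\le2L\|g\|_Y\le t^{-1}\|g\|_Y$. ∎

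**Lemma 8.** Conditions (A) and (P) imply $(A_X)$.

*Proof.* Let $\|f\|_X\le1$ and $R\in\mathcal D$. For $Q\in\mathcal B_t(R)\cup\{R\}$, let $Q^\circ$ be $Q$ with all its strictly smaller bad subcubes removed.

By (A) and (P), $\sum_{Q\in\mathcal B_t(R)}|Q|<\infty$. So almost every point of $R$ lies in only finitely many cubes of $\mathcal B_t(R)$. Hence the sets $Q^\circ$ cover $R$ up to a null set.

Let $Q'$ be a dyadic child of $Q$, and put $h=|f|\chi_{Q^\circ\cap Q'}$. This function vanishes on every cube of $\mathcal B_t(Q')$. By Lemma 7,
$$\langle h\rangle_{Q'}^p\,w(Q')\le\int(M_{Q'}h)^pw\le t^{-p}\int_{Q'}|f|^pw\le t^{-p}\varphi(Q').$$
Summing over the children and using (F1), we get $\int_{Q^\circ}|f|\lesssim|Q|\psi(Q)$. Summing over $Q$ and using (P) gives (2.2) for $R$. Lemma 5 completes the proof. ∎

**Lemma 9.** Assume $(A_X)$. Then (S) implies that $M$ is bounded on $X$, and (W) implies that $M:X\to WX$ is bounded.

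*Proof.* Let $\|f\|_X\le1$ and $R\in\mathcal D$, and put $F_R=\sup_{Q\in\mathcal B_t(R)}\psi(Q)\chi_Q$. By (2.2) and Lemma 7,
$$\|M_Rf\|_Y^p\lesssim\varphi(R)+\|F_R\|_Y^p.$$
Under (S),
$$\int F_R^pw\le\sum_{Q\in\mathcal B_t(R)}\varphi(Q)\lesssim\varphi(R).$$
Under (W), since $w(Q)=\psi(Q)^{-p}\varphi(Q)$,
$$s^pw(\{F_R>s\})\le\sum_{j\ge0}2^{-jp}\sum_{\substack{Q\in\mathcal B_t(R)\\2^js<\psi(Q)\le2^{j+1}s}}\varphi(Q)\lesssim\varphi(R).$$
In both cases Lemma 6 applies. ∎

Lemmas 8 and 9 prove sufficiency in Theorem 1.

## 4. Necessity in Theorem 1

Throughout this section $M:X\to WX$ is bounded. Thus $(A_X)$ and (A) hold.

### 4.1. Self-improvement

For a set $E$ of finite measure and $0<u<1$, let $E^u$ be the union of the dyadic cubes on which $\chi_E$ has mean greater than $u$. It has finite measure. The maximal such cubes cover $E$ up to a null set, and $E$ has density at most $2^nu$ in each of them.

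A dyadic cube $Q$ either lies in one of these maximal cubes or contains all those that it meets. Hence
$$\langle\chi_{E^u}\rangle_Q\ge\min\{1,\ 2^{-n}u^{-1}\langle\chi_E\rangle_Q\}\qquad(Q\in\mathcal D). \tag{4.1}$$

**Lemma 10.** There are $\gamma\in(0,1)$ and $C$ such that $\|\chi_{E^u}\|_X\le Cu^{-\gamma}\|\chi_E\|_X$ for all such $E$ and $u$.

*Proof.* Let $\Theta(u)$ be the least constant such that $\|\chi_{E^u}\|_X\le\Theta(u)\|\chi_E\|_X$ for all $E$ of finite measure. It is nonincreasing, and the weak type bound gives $\Theta(u)\lesssim1/u$.

Fix an integer $m\ge1$. Put $E_j=E^{2^{-j}}$ and $h=\max_{1\le j\le m}2^{-j}\chi_{E_j}$. By the definition of the norm,
$$\|h\|_X^p\le\sum_{j=1}^m2^{-jp}\|\chi_{E_j}\|_X^p\lesssim m\|\chi_E\|_X^p.$$
Also $2h\ge\sum_{j=1}^m2^{-j}\chi_{E_j}$. So if $Q\in\mathcal D$ and $\langle\chi_E\rangle_Q>2^{-m}$, then (4.1) gives $\langle h\rangle_Q\ge2^{-n-1}m2^{-m}$. Hence $Mh\ge2^{-n-1}m2^{-m}$ on $E_m$.

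The weak type bound for $h$ now yields $\Theta(2^{-m})\lesssim2^mm^{1/p-1}$. Since $p>1$, it follows that $u\Theta(u)\to0$ as $u\to0$.

By (4.1), $E^{2^nuv}\subset(E^u)^v$ when $2^nuv<1$. So $\Theta_*(u)=\Theta(2^{-n}u)$ is submultiplicative on $(0,1)$. Choose $u_0\in(0,1)$ with $u_0\Theta_*(u_0)<1$, and then $\gamma\in(0,1)$ with $\Theta_*(u_0)\le u_0^{-\gamma}$. For $u_0^k\le u<u_0^{k-1}$,
$$\Theta(u)\le\Theta_*(u_0^k)\le u_0^{-k\gamma}\le u_0^{-\gamma}u^{-\gamma}.\qquad ∎$$

### 4.2. A function attached to the bad cubes

**Lemma 11.** Put $F=\sup_{Q\in\mathcal B_t}\psi(Q)\chi_Q$. For all sufficiently small $t$, we have $F\in WX$. If $M$ is bounded on $X$, then $F\in X$ for all sufficiently small $t$.

*Proof.* All constants in this proof are independent of $t$. Let $\mathcal A\subset\mathcal B_t$ be finite, and put $F_{\mathcal A}=\max_{Q\in\mathcal A}\psi(Q)\chi_Q$. This function belongs to $X$ by Lemma 5. By monotone convergence, it suffices to bound its norms independently of $\mathcal A$.

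For $s>0$, let $\mathcal A_s$ consist of the maximal cubes in $\{Q\in\mathcal A:\psi(Q)>s\}$. With $E_Q$ as in the definition of a bad cube, put
$$\Omega_s=\{F_{\mathcal A}>s\}=\bigcup_{Q\in\mathcal A_s}Q,\qquad D_s=\bigcup_{Q\in\mathcal A_s}E_Q.$$

Let $R\in\mathcal D$. If a cube of $\mathcal A_s$ contains $R$, then $s<C_0\psi(R)$, where $C_0$ is the constant in (A). Otherwise, every cube of $\mathcal A_s$ that meets $R$ is contained in $R$. Thus
$$w(D_s\cap R)\le(2^{n+2}t)^pw(\Omega_s\cap R)+w(R)\,\mathbf 1_{\{s<C_0\psi(R)\}}. \tag{4.2}$$

*Weak type.* Put $y=s\|\chi_{\Omega_s}\|_X<\infty$. By (4.2) and (F2), $s\|\chi_{D_s}\|_X\lesssim ty+1$. Since $\Omega_s\subset(D_s)^{t/2}$, Lemma 10 gives
$$y\le Ct^{1-\gamma}(y+t^{-1}).$$
If $Ct^{1-\gamma}\le1/2$, then $y\le t^{-1}$. Hence $\|F_{\mathcal A}\|_{WX}\le t^{-1}$.

*Strong type.* Put $f=\sup_{k\in\mathbb Z}2^k\chi_{D_{2^k}}$. Take $s=2^k$ in (4.2), multiply by $2^{kp}$, and sum over $k$. This gives
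$$\int_Rf^pw\lesssim t^p\int_RF_{\mathcal A}^pw+\varphi(R),$$
so $\|f\|_X\lesssim t\|F_{\mathcal A}\|_X+1$. For $Q\in\mathcal A_{2^k}$, (4.1) gives
$$\langle Mf\rangle_Q\ge2^k\int_t^1\langle\chi_{(E_Q)^u}\rangle_Q\,du\ge2^{k-n}\,t\log(1/t).$$
Hence $M(Mf)\ge2^{-n-1}t\log(1/t)F_{\mathcal A}$. Applying the boundedness of $M$ twice, we obtain
$$\|F_{\mathcal A}\|_X\le\frac{C}{\log(1/t)}\big(\|F_{\mathcal A}\|_X+t^{-1}\big).$$
For small $t$ this yields $\|F_{\mathcal A}\|_X\le t^{-1}$. ∎

### 4.3. The packing conditions

Fix $t$ small enough for Lemma 11. We first show that
$$\langle F\rangle_R\lesssim\psi(R)\qquad(R\in\mathcal D). \tag{4.3}$$
Let $E=R\cap\{F>s\}$ and $u=|E|/(2|R|)$. If $u>0$, then $R\subset E^u$. By Lemma 10,
$$\psi(R)^{-1}\le\|\chi_R\|_X\lesssim u^{-\gamma}s^{-1}\|F\|_{WX}.$$
Thus $|E|\lesssim|R|\min\{1,(\psi(R)/s)^{1/\gamma}\}$. Integrating in $s$ proves (4.3), because $\gamma<1$.

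By (4.3) and Chebyshev's inequality, there is $C_1$ such that, for every $Q\in\mathcal B_t$, the set
$$\Gamma_Q=G(Q)\cap\{F\le C_1\psi(Q)\}$$
satisfies $|\Gamma_Q|\ge|Q|/2$. Since $w\in A_\infty$, also $w(\Gamma_Q)\gtrsim w(Q)$.

These sets have bounded overlap. Indeed, suppose that $x\in\Gamma_Q\cap\Gamma_{Q'}$ with $Q'\subset Q$. Then $\psi(Q')\le F(x)\le C_1\psi(Q)$, and (2.1) gives
$$(|Q'|/|Q|)^{1-\theta}\ge C_n^{-1}C_1^{-p}.$$
So all bad cubes $Q$ with $x\in\Gamma_Q$ have comparable sizes, and their number is bounded.

Finally, $F\ge\psi(Q)$ on $\Gamma_Q$, and $\varphi(Q)=\psi(Q)^pw(Q)$. Therefore
$$\sum_{Q\in\mathcal B_t(R)}|Q|\psi(Q)\lesssim\int_RF,\qquad\quad
\sum_{Q\in\mathcal B_t(R)}\varphi(Q)\lesssim\int_RF^pw,$$
$$\sum_{Q\in\mathcal B_t(R),\ s<\psi(Q)\le2s}\varphi(Q)\lesssim s^pw(R\cap\{F>s\}).$$
The first estimate and (4.3) give (P). The second gives (S) when $F\in X$. The third gives (W), since $F\in WX$. This completes the proof of Theorem 1. ∎

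## 5. Proof of Theorem 2

The space $X$ is a Banach function space with the Fatou property in the sense of [N]. To check saturation, note that the indicator of $\{x\in Q:M(w\chi_Q)(x)\le K\}$ belongs to $X$ for all $Q$ and $K$. This follows from (2.3) if $a\ge0$, and from (F3) if $a<0$. Let $X'$ be the associate space.

A family $\mathcal S$ of cubes is *sparse* if there are disjoint sets $S_Q\subset Q$ with $|S_Q|\ge|Q|/2$. Put $T_{\mathcal S}f=\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\chi_Q$. We use the following known theorem, whose main implication is due to Rutsky [R]; see [N, Theorem 1.2].

> For a Banach function space $X$ with the Fatou property, the following are equivalent: statement (3) of Theorem 2; $M$ is bounded on both $X$ and $X'$; the operators $T_{\mathcal S}$ are bounded on $X$ uniformly over sparse $\mathcal S$.

**(1)⇒(3).** Condition (D) and (F1) give (A). By Theorem 1, $M$ is bounded on $X$, and (2.2) holds. Fix a sparse family $\mathcal S$, a cube $R$, and $f$ with $\|f\|_X\le1$.

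For each $j\ge0$, sparseness allows only boundedly many $Q\in\mathcal S$ that meet $R$ and satisfy $2^j\ell(R)<\ell(Q)\le2^{j+1}\ell(R)$. By (2.2) and (D), the cubes larger than $R$ contribute at most $C\sum_j\psi(2^jR)\lesssim\psi(R)$ to $T_{\mathcal S}f$ on $R$.

The remaining cubes that meet $R$ lie in $3R$. Let $M_w$ be the maximal operator with respect to $w\,dx$. It is bounded on $L^{p'}(w)$ because $w$ is doubling. Take $h\ge0$ with $\|h\|_{L^{p'}(w)}=1$. Since $w(Q)\lesssim w(S_Q)$,
$$\sum_{Q\in\mathcal S,\ Q\subset3R}\langle|f|\rangle_Q\int_Qhw\lesssim\int_{3R}(Mf)(M_wh)\,w\lesssim\varphi(R)^{1/p}.$$
Together these estimates give $\int_R(T_{\mathcal S}f)^pw\lesssim\varphi(R)$. The quoted theorem gives (3).

**(3)⇒(2).** By the quoted theorem, $M$ is bounded on $X$ and $X'$. We use the standard Rubio de Francia argument [CMP], which also works for $p_0=1$. We may assume $\|f\|_X=1$. Let $h\ge0$ with $\|h\|_{X'}=1$, and set
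$$u_1=\sum_{k\ge0}\frac{M^kf}{(2\|M\|_{X\to X})^k},\qquad u_2=\sum_{k\ge0}\frac{M^kh}{(2\|M\|_{X'\to X'})^k}.$$
Then $f\le u_1$, $h\le u_2$ and $\int u_1u_2\le4$. Both $u_i$ are $A_1$ weights with uniformly bounded constants. So $u=u_1^{1-p_0}u_2$ has uniformly bounded $A_{p_0}$ constant, and
$$\int gh\le\|g\|_{L^{p_0}(u)}\Big(\int u_1u_2\Big)^{1/p_0'}\lesssim\|f\|_{L^{p_0}(u)}\le\Big(\int u_1u_2\Big)^{1/p_0}\le4.$$
Taking the supremum over $h$ proves (2).

**(2)⇒(1).** Applying (2) to the pairs $(|f|,Mf)$ shows that $M$ is bounded on $X$. Theorem 1 gives (A), (P) and (S).

For $u\in A_{p_0}$ we have $u(2^{-j}Q)\le C2^{-j\delta}u(Q)$, with $C$ and $\delta>0$ controlled by $[u]_{A_{p_0}}$. So (2) applies uniformly to the pairs $(\chi_Q,\sum_{j\ge0}\chi_{2^{-j}Q})$. It gives
$$(k+1)\|\chi_{2^{-k}Q}\|_X\le C\|\chi_Q\|_X.$$
For one fixed $k$, therefore, $\|\chi_{2^{-k}Q}\|_X\le\frac12\|\chi_Q\|_X$ for all $Q$. Iterating and using $\|\chi_Q\|_X\approx1/\psi(Q)$ proves (D). ∎

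## 6. Proof of Theorem 3

### 6.1. A family of weights

Let $\mathcal P$ be a family of pairwise disjoint dyadic cubes, with centres $c_P$. Put $\beta=n(p-1)$ and define
$$w(x)=\Big(\frac{2|x-c_P|_\infty}{\ell(P)}\Big)^\beta\quad\text{for }x\in P\in\mathcal P,\qquad w=1\quad\text{elsewhere}.$$
Thus $w\le1$. If a cube $Q$ lies in some $P\in\mathcal P$, then
$$\langle w\rangle_Q\approx\sup_Qw\approx\Big(\frac{\ell(Q)+\operatorname{dist}(c_P,Q)}{\ell(P)}\Big)^\beta.$$

Suppose instead that $Q$ lies in no member of $\mathcal P$. If $Q$ meets $\frac12P$, then $\ell(Q)\ge\ell(P)/4$, and so $|Q\cap P|\ge4^{-n}|P|\ge2|\frac18P|$. Hence the cubes $\frac18P$ cover at most half of $Q$, and $\langle w\rangle_Q\approx1$.

In all cases $\langle w\rangle_Q\approx\sup_Qw$. It follows that $w\in A_\infty$, and that $\langle w\rangle_Q\lesssim\langle w\rangle_R$ for $Q\subset R$. The formulas for $\varphi$ and $\psi$ now give (H), (A) and (D).

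For $R\in\mathcal D$ and $k\ge0$, let $N_k(R)$ be the number of $P\in\mathcal P$ with $P\subset R$ and $\ell(P)=2^{-k}\ell(R)$.

**Proposition 12.** For this weight the following hold, with all bounds uniform in $k$ and $R$.

1. If $N_k(R)\lesssim2^{kn\mu}$ for some $\mu<1$, then $(A_X)$ holds.
2. $M:X\to WX$ is bounded if and only if $N_k(R)\lesssim2^{kn\theta}$.
3. If $M$ is bounded on $X$, then $\sum_{P\in\mathcal P,\,P\subset R}|P|^\theta\lesssim|R|^\theta$.

*Proof.* Put $P_j=2^{-j}P$, $U_j(P)=P_j\setminus P_{j+1}$ and $\delta=n\theta+\beta b>0$. Direct computation gives
$$\int_{U_j(P)}w^{1-p'}\approx|P|,\qquad\varphi(P_j)\approx2^{-j\delta}|P|^\theta,\qquad|P_j|\psi(P_j)\approx|P|^{1/p'}\varphi(P_j)^{1/p}. \tag{6.1}$$
If $Q\in\mathcal D(P)$ and $c_P\notin\overline Q$, then the $\ell^\infty$ distance from $c_P$ to $Q$ is at least $\ell(Q)$. For such cubes
$$\sup_Qw\le2^\beta\inf_Qw. \tag{6.2}$$

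*Proof of (1).* We verify (2.2) for $R\in\mathcal D$, $f\ge0$ and $\|f\|_X\le1$.

Suppose first that $R\subset P\in\mathcal P$. If $c_P\notin\overline R$, use (6.2) and Hölder's inequality. Otherwise $R\subset P_j$ for some $j\ge0$ with $\ell(P_j)\le2\ell(R)$. Hölder's inequality on each $U_i(P)$ and (6.1) give
$$\int_Rf\lesssim\sum_{i\ge j}|P|^{1/p'}\varphi(P_i)^{1/p}\lesssim|P_j|\psi(P_j)\approx|R|\psi(R).$$

Now suppose that $R$ lies in no member of $\mathcal P$. Then $R$ contains every $P$ that it meets, and $|R|\psi(R)\approx|R|^{1/p'+\theta/p}$. On $R\setminus\bigcup\mathcal P$ we have $w=1$, and Hölder's inequality gives the required bound for that part.

Let $V_{k,j}$ be the union of the sets $U_j(P)$ over the cubes counted by $N_k(R)$. Then
$$\int_{V_{k,j}}w^{1-p'}\lesssim2^{-kn(1-\mu)}|R|,\qquad\int_{V_{k,j}}f^pw\lesssim|R|^\theta\min\{1,2^{kn-j\delta}\}.$$
For the second estimate, use the Morrey bound either on $R$ or on each of the at most $2^{kn}$ cubes $P_j$. By Hölder's inequality,
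$$\sum_{k,j\ge0}\int_{V_{k,j}}f\lesssim|R|^{1/p'+\theta/p}\sum_{k\ge0}(k+1)2^{-kn(1-\mu)/p'}\lesssim|R|\psi(R).$$

*Necessity in (2), and proof of (3).* Every $P\in\mathcal P$ is $t$-bad for every $t$, because $w(t^{1/n}P)=t^pw(P)$. Moreover $\varphi(P)\approx|P|^\theta$, $\varphi(R)\le|R|^\theta$, and $\psi(P)$ depends only on $\ell(P)$. Hence (W) gives $N_k(R)\lesssim2^{kn\theta}$, and (S) gives the estimate in (3). Both assertions follow from Theorem 1.

*Sufficiency in (2).* Assume $N_k(R)\lesssim2^{kn\theta}$. By (1) and Lemma 9, it is enough to verify (W). Fix $t$ so small that $(2^{n+2}t)^p<2^{-\beta-1}t$. Let $Q$ be $t$-bad.

If $Q\subset P\in\mathcal P$, then $c_P\in\overline Q$, by (6.2). Assign this $P$ to $Q$.

If $Q$ lies in no member of $\mathcal P$, then $\bigcup\mathcal P$ covers more than a proportion $t/2$ of $Q$. Otherwise we would have $w(E_Q)\ge t|Q|/2\ge tw(Q)/2$. Thus $\sum_k2^{-kn}N_k(Q)>t/2$. Since $2^{-kn}N_k(Q)\lesssim2^{-kn(1-\theta)}$, there is a fixed $k_0$ such that $Q$ contains some $P\in\mathcal P$ with $\ell(P)\ge2^{-k_0}\ell(Q)$. Assign one such $P$ to $Q$.

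In both cases $\ell(Q)=2^{-j}\ell(P)$ for some $j\ge-k_0$. Each pair $(P,j)$ arises from at most $2^n$ cubes $Q$, and
$$\varphi(Q)\approx2^{-j\delta}|P|^\theta,\qquad\psi(Q)^{-p}\approx2^{-j(np-\delta)}|P|^{1-\theta}. \tag{6.3}$$

Now let $R\in\mathcal D$. Suppose that $R\subset P\in\mathcal P$ and that $R$ contains a bad cube. Then $c_P\in\overline R$, and (6.3) bounds $\sum_{Q\in\mathcal B_t(R)}\varphi(Q)$ by a geometric series with sum $\lesssim\varphi(R)$.

If $R$ lies in no member of $\mathcal P$, then every $P$ assigned to a cube of $\mathcal B_t(R)$ lies in $R$. For fixed $j$ and $s$, (6.3) shows that the restriction $s<\psi(Q)\le2s$ allows only boundedly many values of $\ell(P)$. By the counting hypothesis, each value contributes $\lesssim2^{-j\delta}|R|^\theta$ to the sum in (W). Summing over $j\ge-k_0$ gives (W), since $\varphi(R)\approx|R|^\theta$. ∎

### 6.2. The weight $w_1$

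Fix $\mu\in(\theta,1)$ and put $\Lambda=\{\lfloor m^{1/\mu}\rfloor:m=0,1,2,\dots\}$. Let
$$\mathcal P=\{z+[0,1)^n:z\in\Lambda^n\}.$$
A dyadic interval of length $L\ge1$ contains at most $2L^\mu$ points of $\Lambda$. The interval $[0,L)$ contains at least $L^\mu$. Thus $N_k(R)\lesssim2^{kn\mu}$ for all $R$, while $N_k([0,2^k)^n)\ge2^{kn\mu}$.

By Proposition 12, $(A_X)$ holds and the weak type bound fails. The example after Theorem 3 is comparable to a translate of this weight with $\mu=1/2$.

### 6.3. The weight $w_2$

We place the cubes of $\mathcal P$ in the gaps of a Cantor set of dimension $n\theta$. Start with $\mathcal C_0=\{[0,1)^n\}$. For $k\ge1$ proceed as follows.

* If $\lfloor k\theta\rfloor>\lfloor(k-1)\theta\rfloor$, let $\mathcal C_k$ consist of all children of the cubes in $\mathcal C_{k-1}$.
* Otherwise, for each cube in $\mathcal C_{k-1}$, put one child into $\mathcal C_k$ and a different child into $\mathcal P$.

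The cubes of $\mathcal P$ are pairwise disjoint. A cube of $\mathcal C_i$ contains
$$2^{n(\lfloor(i+k)\theta\rfloor-\lfloor i\theta\rfloor)}\approx2^{kn\theta}$$
cubes of $\mathcal C_{i+k}$, and at most that many cubes of $\mathcal P$ of side $2^{-i-k}$. Any dyadic cube that strictly contains a member of $\mathcal P$ either belongs to some $\mathcal C_i$ or contains $[0,1)^n$. Hence $N_k(R)\lesssim2^{kn\theta}$ for all $R$, and $M:X\to WX$ is bounded.

Since $\theta<1$, the second alternative occurs for infinitely many $k$. Each occurrence adds $2^{n\lfloor k\theta\rfloor-kn\theta}\ge2^{-n}$ to $\sum_{P\subset[0,1)^n}|P|^\theta$. This sum therefore diverges. By Proposition 12(3), $M$ is not bounded on $X$. ∎

## 7. Proof of Theorem 4

Let $p=1$.

*Sufficiency.* For $\|f\|_X\le1$ and $Q\in\mathcal D$,
$$\langle|f|\rangle_Q\le\frac1{\varepsilon\,w(Q)}\int_Q|f|w+\rho_\varepsilon(Q). \tag{7.1}$$
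Also $\rho_\varepsilon(Q)/\psi(Q)\le\rho_\varepsilon(Q)\|\chi_Q\|_X\le\|H_\varepsilon\|_{WX}$. Thus (2.2) holds, and so does $(A_X)$.

Let $M_w^d$ be the dyadic maximal operator with respect to $w\,dx$. By (7.1),
$$M_Rf\le\varepsilon^{-1}M_w^d(f\chi_R)+H_\varepsilon\chi_R.$$
The weak $(1,1)$ bound for $M_w^d$ gives $\|M_Rf\|_{L^{1,\infty}(w)}\lesssim\varphi(R)$. Lemma 6 applies.

*Necessity.* Lemma 5 gives (A). Fix $s>0$. Let $\Omega$ be a finite union of dyadic cubes $Q$ with $\rho_\varepsilon(Q)>s$. Keeping only the maximal ones, we may assume that these cubes are disjoint.

For each of them choose $f_Q\ge0$, vanishing outside $Q\cap\{w<\varepsilon\langle w\rangle_Q\}$, with $\|f_Q\|_X\le1$ and $\langle f_Q\rangle_Q=s$. Then $\int f_Qw\le\varepsilon s\,w(Q)$. Put $f=\sum_Qf_Q$.

A dyadic cube $R$ either lies in one of the cubes $Q$ or contains all those that it meets. Hence
$$\int_Rfw\le\varphi(R)+\varepsilon s\,w(\Omega\cap R).$$
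Since $Mf\ge s$ on $\Omega$, the weak type bound and (F2) give
$$s\|\chi_\Omega\|_X\le C\big(1+\varepsilon s\|\chi_\Omega\|_X\big),$$
with $C$ independent of $\varepsilon$, $s$ and $\Omega$. The left side is finite. For $\varepsilon\le1/(2C)$ it is therefore at most $2C$. Letting $\Omega$ increase to $\{H_\varepsilon>s\}$ proves that $H_\varepsilon\in WX$. ∎

## References

Numbered statements refer to the arXiv versions where these are listed.

[CMP] D. Cruz-Uribe, J. M. Martell and C. Pérez, *Weights, Extrapolation and the Theory of Rubio de Francia*, Birkhäuser, 2011.

[Di] L. Diening, Maximal function on Musielak–Orlicz spaces and generalized Lebesgue spaces, *Bull. Sci. Math.* 129 (2005).

[DR20] J. Duoandikoetxea and M. Rosenthal, Boundedness properties in a family of weighted Morrey spaces with emphasis on power weights, *J. Funct. Anal.* 279 (2020); arXiv:1910.13902.

[DR21] J. Duoandikoetxea and M. Rosenthal, Muckenhoupt-type conditions on weighted Morrey spaces, *J. Fourier Anal. Appl.* 27 (2021); arXiv:2010.00250.

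[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[KS] Y. Komori and S. Shirai, Weighted Morrey spaces and a singular integral operator, *Math. Nachr.* 282 (2009).

[L] A. K. Lerner, A note on the maximal operator on weighted Morrey spaces, arXiv:2211.07974.

[LO] A. K. Lerner and S. Ombrosi, A boundedness criterion for general maximal operators, *Publ. Mat.* 54 (2010).

[LP] A. K. Lerner and C. Pérez, A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz–Shimogaki theorem, *Indiana Univ. Math. J.* 56 (2007).

[N] Z. Nieraeth, The Muckenhoupt condition, arXiv:2405.20907.

[NS] S. Nakamura and Y. Sawano, The singular integral operator and its commutator on weighted Morrey spaces, arXiv:1606.00971.

[NST] S. Nakamura, Y. Sawano and H. Tanaka, Weighted local Morrey spaces, *Ann. Acad. Sci. Fenn. Math.* 45 (2020).

[R] D. V. Rutsky, $A_1$-regularity and boundedness of Riesz transforms in Banach lattices, *J. Math. Sci.* 229 (2018).

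[S09] N. Samko, Weighted Hardy and singular operators in Morrey spaces, *J. Math. Anal. Appl.* 350 (2009).

[S13] N. Samko, On a Muckenhoupt-type condition for Morrey spaces, *Mediterr. J. Math.* 10 (2013), 941–951.

[T15] H. Tanaka, Two-weight norm inequalities on Morrey spaces, *Ann. Acad. Sci. Fenn. Math.* 40 (2015), 773–791.

[T16] H. Tanaka, Two-weight Morrey norm inequality and the sequential testing, *RIMS Kôkyûroku Bessatsu* B60 (2016), 157–176.
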